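\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{goodsit}{Good Situation}
\newcommand\gs[1]{GS\ref{gs:#1}}
\newcommand\few{\textsc{Few}}
\newcommand\many{\textsc{Many}}
\newcommand\para[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Semi-Online Scheduling of Decreasing Jobs\\ on Four, Six and Many Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In semi-online scheduling with decreasing job sizes, jobs are assigned one by one to $m$ identical machines, and no job is larger than its predecessor. The goal is to minimize the makespan. The optimal deterministic competitive ratio was known only for $m\le3$. For $m\ge4$ the best bounds were $(1+\sqrt{37})/6\approx1.1805$ and $5/4$.

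We prove that the optimal ratio is $19/16=1.1875$ for four machines and $29/24=1.208\overline{3}$ for six machines. We also improve both bounds for every other $m\ge4$. In particular, the lower bound $29/24$ holds for all $m\ge6$, and we give an algorithm with ratio $26/21<1.2381$ for any number of machines.
\end{abstract}

\section{Introduction}

One of the oldest algorithms in scheduling is Graham's rule LPT~\cite{graham}. It takes the jobs from the largest to the smallest and puts each on a least loaded machine. Its makespan is at most $4/3-1/(3m)$ times the optimum on $m$ identical machines.

Once the jobs are sorted, LPT never looks ahead. It therefore solves a semi-online problem: the jobs are promised to arrive in non-increasing order of size, and each must be assigned before the next one is revealed. Seiden, Sgall and Woeginger~\cite{ssw} asked for the best competitive ratio achievable under this promise. We denote this ratio, for deterministic algorithms on $m$ machines, by $R_m$.

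\para{Motivation.} The model describes a dispatcher who is served from a priority queue. The largest waiting job always comes first, but neither the number nor the sizes of the remaining jobs are visible. The value $R_m$ also measures how much of the error of LPT is caused by its greedy choice and how much by the lack of lookahead.

\para{History.} Seiden et al.~\cite{ssw} showed that LPT is optimal for two machines, so $R_2=7/6$, and proved that $R_3\ge(1+\sqrt{37})/6$. Cheng, Kellerer and Kotov~\cite{ckk} matched this bound for three machines and gave a $5/4$-competitive algorithm for general $m$. We know of no later progress on either side; see the survey~\cite{epstein} and the recent account in~\cite{xct}. For four machines, nothing better than the ratio $5/4$ of LPT was known.

\para{Our contributions.} Section~\ref{sec:alg} gives the upper bounds and Section~\ref{sec:lb} the lower bounds in the following table.
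\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccccc}
Machines & $4$ & $5$ & $6$ & $7$ & $\ge8$\\ \hline
Lower bound & $\mathbf{19/16}$ & $19/16$ & $\mathbf{29/24}$ & $29/24$ & $29/24$\\
Upper bound & $\mathbf{19/16}$ & $6/5$ & $\mathbf{29/24}$ & $17/14$ & $26/21$
\end{tabular}
\end{center}
This settles the problem for $m=4$, the first open case, and for $m=6$. It also shows that neither $(1+\sqrt{37})/6$ nor $5/4$ is the answer for large $m$. We do not determine $R_m$ for $m=5$ or $m\ge7$.

Our presentation borrows the language of \emph{good situations}, which B\"ohm, Sgall, van Stee and Vesel\'y~\cite{bsvsv} used for online bin stretching with three bins. They first list configurations that are safe for the algorithm. An input that avoids all of them must satisfy many inequalities, and these contradict the offline layout of the items already seen. In bin stretching the optimum is given, so the algorithm can test for good situations. Here it is not, so we use them only in the analysis, at the scale of the final optimum.

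\para{Related work.} In bin stretching~\cite{ar} the promise is the value of the optimum instead of the order of the jobs. If both are available, First Fit Decreasing achieves the ratio $13/11$~\cite{cgj,yue}. If only the order is known and the sizes are never revealed, one obtains ordinal scheduling~\cite{lsv}. The preemptive version of our problem was solved in~\cite{ssw}.

Several of our tools are borrowed. Filling machines by a bin packing rule, up to a multiple of a bound on the optimum, follows~\cite{ckk}. Weight functions are the standard tool in the analysis of such rules~\cite{cgj}. Our first good situation is Graham's volume argument~\cite{graham}.

\para{Definitions and notation.} The problem is the following.

\noindent{\bf Input:} the number $m\ge2$ of machines, and jobs of sizes $p_1\ge p_2\ge\dots>0$, revealed one at a time.

\noindent{\bf Output:} an immediate and irrevocable assignment of each job to a machine.

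\noindent{\bf Goal:} keep the maximum load at most $c$ times the optimal makespan, for $c$ as small as possible.

\smallskip
We use the same letter for a job and its size. For a job $p$, let $L(p)$ be the optimal makespan of the input up to and including $p$. Given $c$, the job $p$ \emph{fits} on a machine of load $\ell$ if $\ell+p\le cL(p)$. An algorithm that always puts jobs where they fit is $c$-competitive. Our algorithms compute $L(p)$, and we make no claim about their running time.

The first job on a machine is its \emph{top}. A machine with exactly one, two or three jobs is a \emph{single}, a \emph{pair} or a \emph{triple}. We write pairs and triples as $(a,b)$ and $(a,b,z)$, in the order of arrival.

\section{Algorithms}\label{sec:alg}

\begin{theorem}\label{thm:few}
For $4\le m\le7$ there is an algorithm with competitive ratio $5/4-1/(4m)$.
\end{theorem}

\begin{theorem}\label{thm:many}
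For every $m$ there is an algorithm with competitive ratio $26/21$.
\end{theorem}

LPT loses because it levels the loads. On four machines, the jobs $7,7,6,6,5,5,4,4$ give four loads of $11$. One more job of size $4$ then gives makespan $15$, while the optimum is $12$. It is better to put large jobs together and keep some machines light.

The obstacle is that the room for doing so grows with $L(p)$. A heavy machine may have to be passed over early, although the job would fit there under the final optimum. We show that this happens only while the optimum is small, and that a small optimum forces the existence of machines that make up for the loss.

\subsection{Good situations}

Fix $c>1$. Consider a schedule in which the first $m$ jobs are on distinct machines, and let $y$ be the next job. Put
\[ T=L(y),\qquad D=cT-y. \]
A machine is \emph{blocked} if its load exceeds $D$. A \emph{good situation} (GS) is a condition under which some machine is not blocked, so that $y$ fits. In each proof below we assume that all machines are blocked and derive a contradiction. Note that all jobs have size at least $y$, and that every top is at least as large as every job that is not a top.

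\begin{goodsit}\label{gs:vol}
$y\le m(c-1)T/(m-1)$.
\end{goodsit}
\begin{proof}
The total size would exceed $m(cT-y)+y\ge mT$.
\end{proof}

A \emph{weighting} assigns positive weights to the jobs so that every set of jobs of total size at most $T$ has weight at most $1$. Let $w(M)$ be the weight on machine $M$. All jobs, including $y$, weigh at most $m$ together, so
\begin{equation}\label{eq:w}
\sum_M\bigl(w(M)-1\bigr)\le-w(y).
\end{equation}
In particular, some machine has weight less than $1$.

A job larger than $T-y$ is alone in an optimal schedule. We always give such jobs weight $1$, overriding the formulas below. Every blocked single then has weight $1$.

\begin{goodsit}\label{gs:half}
$y>T/4$, and every pair has top larger than $T/2$.
\end{goodsit}
\begin{proof}
Give weight $2/3$ to jobs larger than $T/2$ and $1/3$ to the others. A set of size at most $T$ has at most three jobs. At most one of them exceeds $T/2$, and none does if there are three. So this is a weighting, and every machine has weight at least $1$.
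\end{proof}

\begin{goodsit}\label{gs:theta}
$y>T/5$, and there is $\theta$ with $(T-y)/2<\theta\le T/2$ such that every triple has top at least $\theta$, and every pair has second job at least $\theta$ or top larger than $\Theta=\max(T-\theta,T-2y)$.
\end{goodsit}
\begin{proof}
Use weight $1/4$ below $\theta$, weight $1/2$ on $[\theta,\Theta]$, and weight $3/4$ above $\Theta$. Consider a set of size at most $T$; it has at most four jobs. A job larger than $\Theta$ has at most one companion, which is smaller than $\theta$. Three jobs include at most one of size at least $\theta$. Four jobs include none, since $\theta+3y>T$. So this is a weighting, and every machine has weight at least $1$.
\end{proof}

The next two situations use the slack $w(y)$ in~\eqref{eq:w}.

\begin{goodsit}\label{gs:count}
$y>T/4$, all tops are at least $\theta>T-2y$, and the number of pairs with second job smaller than $\theta$ is at most one more than the number of machines with three or more jobs.
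\end{goodsit}
\begin{proof}
Use weight $1/3$ below $\theta$ and $1/2$ from $\theta$ on. This is a weighting, since three jobs of total size at most $T$ are all smaller than $\theta$. Machines with three or more jobs weigh at least $7/6$. Pairs with second job smaller than $\theta$ weigh at least $5/6$, and all other machines weigh at least $1$. The left side of~\eqref{eq:w} is thus at least $-1/6>-w(y)$.
\end{proof}

\begin{goodsit}\label{gs:one}
$y>T/4$, and there is $v$ with $T-2y<v\le T/2$ such that every pair has top at least $v$ and at most one pair has top at most $T-v$.
\end{goodsit}
\begin{proof}
Use weight $1/3$ below $v$, weight $1/2$ on $[v,T-v]$, and weight $2/3$ above $T-v$. As before, this is a weighting. One machine weighs at least $5/6$ and all others weigh at least $1$, contradicting~\eqref{eq:w}.
\end{proof}

For the last two situations let $T/5<y\le T/4$. Call a job \emph{huge} if it is larger than $T-2y$. A pair $(A,x)$ \emph{straddles} a number $s$ if $x\le s<T-A$.

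Let $w:[y,T-2y]\to(0,1/2]$ be non-decreasing, and suppose that any three or four sizes with sum at most $T$ weigh at most $1$. Extend $w$ by setting $w(A)=1-w(T-A)$ for huge $A\le T-y$. The result is a weighting, because a huge job $A$ has at most one companion, of size at most $T-A$. Every huge job weighs at least $1/2$. A pair $(A,x)$ with huge top $A\le T-y$ weighs at least $1$ whenever $w(x)\ge w(T-A)$.

\begin{goodsit}\label{gs:second}
$2T/9<y\le T/4$, every pair has a huge top, and there are $\sigma,\tau$ with $T/3\le\sigma\le\tau$ and $\sigma+\tau+y\ge T$ such that no pair straddles $\sigma$ or $\tau$, and every triple has second job larger than $\sigma$ or top larger than $\tau$.
\end{goodsit}
\begin{proof}
For jobs that are not huge, use weight $1/4$ up to $\sigma$, weight $3/8$ on $(\sigma,\tau]$, and weight $1/2$ above $\tau$. Four sizes with sum at most $T$ are all at most $\sigma$, since $\sigma+3y>T$. Among three such sizes at most two exceed $\sigma$, and if one exceeds $\tau$, the other two are at most $\sigma$. So $w$ extends to a weighting.

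A triple weighs at least $\frac38+\frac38+\frac14$ or $\frac12+\frac14+\frac14$. A pair weighs at least $1$ because it straddles neither threshold. Four or more jobs always weigh at least $1$.
\end{proof}

\begin{goodsit}\label{gs:third}
$T/5<y\le T/4$, every pair has a huge top, and there is $\zeta$ with $T-3y<\zeta\le T/3$ such that the following hold for $U=\max((T-y)/2,\,T-2\zeta)$.
\begin{enumerate}
\item[(i)] Every triple has third job at least $\zeta$, or has a huge top, or has second job at least $\zeta$ and top larger than $U$.
\item[(ii)] No pair straddles $U$, and every pair has second job at least $\zeta$ or top larger than $T-\zeta$.
\end{enumerate}
\end{goodsit}
\begin{proof}
For jobs that are not huge, use weight $1/4$ below $\zeta$, weight $1/3$ on $[\zeta,U]$, and weight $5/12$ above $U$. Four sizes with sum at most $T$ are all smaller than $\zeta$. Among three such sizes at most one exceeds $U$, and in that case another one is smaller than $\zeta$. So $w$ extends to a weighting. Triples weigh at least $1$ by (i), and pairs by (ii). Four or more jobs always weigh at least $1$.
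\end{proof}

\subsection{The algorithms}

Algorithm \few{} is run with $c=5/4-1/(4m)$, and algorithm \many{} with $c=26/21$. They differ only in Step~(2).

\medskip\noindent
\fbox{\parbox{0.96\textwidth}{
{\bf Algorithms \few{} and \many{}} (the current job is $p$):
\begin{enumerate}
\item[(1)] Put the first $m$ jobs on distinct machines.
\item[(2)] While some single has load at most $2p$:

\few{} puts $p$ on the most loaded single on which it fits.

\many{} takes the smallest $\kappa\in\{\frac{31}{21},\frac95,2\}$ such that some single has load at most $\kappa p$, and puts $p$ on the most loaded such single.
\item[(3)] Put each remaining job on the most loaded machine on which it fits.
\end{enumerate}}}

\subsection{Analysis}

Jobs only get smaller, so throughout Step~(3) every single has load more than twice the current job.

\begin{lemma}\label{lem:steps}
Both algorithms have the following properties.
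\begin{enumerate}
\item[(a)] If $p$ arrives in Step~(2) and $v$ is the least load of a single, then $L(p)\ge v+p\ge2p$.
\item[(b)] If $p$ arrives in Step~(3), then $L(p)\ge3p_0\ge 3p$, where $p_0$ is the first job of Step~(3).
\item[(c)] Suppose that $p$ is placed in Step~(2) and $L(p)<3p$. Just after this, there are at least as many singles of load at most $L(p)-p$ as pairs with top larger than $L(p)-p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be a job of Step~(2) or the first job of Step~(3). When it arrives there are $k$ singles and $m-k$ pairs, for some $k$. Let $v$ be the least load of a single, with $v=\infty$ if $k=0$. Suppose that $L(p)<\min(v+p,3p)$. Then an optimal schedule keeps the jobs of the $k$ singles alone and has at most two jobs on any machine. It holds at most $k+2(m-k)$ jobs, which is one too few. Hence $L(p)\ge\min(v+p,3p)$. This gives (a) and, as $L$ is non-decreasing, (b).

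For (c), let $n$ be the number of pairs after $p$ is placed, and let $K$ tops exceed $L(p)-p$. These tops are alone in an optimal schedule, so $m+n\le K+2(m-K)$, that is, $n\le m-K$. Now subtract from both sides the number of pairs with top at most $L(p)-p$.
\end{proof}

Every job of Steps (1) and (2) is placed where it fits. For \few{} this is immediate from Lemma~\ref{lem:steps}(a). For \many{} with $\kappa=\frac{31}{21}$, the new load is at most $\frac{52}{21}p=2cp\le cL(p)$. With a larger $\kappa$ we have $L(p)>\frac{52}{21}p$, so $cL(p)>3p$, and the new load is at most $3p$.

It remains to show that Step~(3) never gets stuck. Suppose that $y$ is the first job that fits nowhere, and define $T$ and $D$ as above. Then all machines are blocked, and \emph{no good situation holds}. From now on, pairs and triples refer to this final schedule unless we name another moment. We will use two facts repeatedly.
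\begin{itemize}
\item By Lemma~\ref{lem:steps}(b), all jobs of Step~(3), including $y$, are at most $T/3$.
\item No load ever exceeds $cT$. Hence a machine receives no more jobs once its load exceeds $D$.
\end{itemize}

\subsection{Four to seven machines}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We analyze \few{}, scaled so that $T=1$. Here $c\ge19/16$. By \gs{vol} we have $1/4<y\le1/3$, so $D\ge41/48$.

By \gs{half}, the smallest top $v$ of a pair is at most $1/2$. Among the pairs with top $v$, let $(v,b)$ be the one completed last. Then
\[ b>D-\tfrac12>\tfrac13\qquad\text{and}\qquad 2b+y>2c-1-y>1. \]
In particular $b$ was placed in Step~(2). Let $\Lambda=L(b)$, so that $\Lambda\ge2b$.

Call a pair \emph{late} if its second job arrived after $b$, and \emph{early} otherwise. The top $u$ of a late pair is larger than $v$, and its machine was a single when $b$ arrived. Thus $b$ did not fit there:
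\begin{equation}\label{eq:late}
u+b>c\Lambda\ge2cb.
\end{equation}
Early pairs have second job at least $b$. As \gs{theta} fails for $\theta=b$, some late pair has top at most $1-b$. By~\eqref{eq:late},
\[ \Lambda<\frac1c\le\frac{16}{19}<D\qquad\text{and}\qquad b<\frac1{2c}. \]

Let $e\ge1$ and $l\ge1$ be the numbers of early and late pairs, and let $s$ be the number of machines with three or more jobs. Every early pair has top at least $v>D-b>\Lambda-b$, and $\Lambda<3b$. By Lemma~\ref{lem:steps}(c), at least $e$ singles had load at most $\Lambda-b$ just after $b$ was placed. One more job cannot block such a machine. Hence
\[ s\ge e. \]

Next, $v>D-b>\frac{19}{16}-\frac8{19}-y>\frac34-y>1-2y$. Since \gs{one} fails, at least two pairs have top at most $1-v$. For the top $u$ of a late pair, \eqref{eq:late} gives
\[ u+v>(v+b)+(2c-2)b>D+(2c-2)\bigl(D-\tfrac12\bigr). \]
Therefore
\begin{equation}\label{eq:two}
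D+(2c-2)\bigl(D-\tfrac12\bigr)\ge1\quad\text{implies}\quad e\ge2.
\end{equation}

\para{Case 1:} $b>1-2y$. Since \gs{count} fails for $\theta=b$, we have $l\ge s+2$. Thus $m\ge e+s+l\ge3e+2\ge5$. Then $c\ge6/5$ and $D\ge13/15$, so the expression in~\eqref{eq:two} is at least $76/75$. Hence $e\ge2$ and $m\ge8$, a contradiction.

\para{Case 2:} $b\le1-2y$. From $D-\frac12<1-2y$ and $y=c-D$ we get $D>2c-\frac32\ge\frac78$. The expression in~\eqref{eq:two} is at least $65/64$. Hence $s\ge e\ge2$ and $m\ge e+s+l\ge5$.

If $m\ge6$, then $c\ge29/24$ and
\[ \tfrac{12}{29}\ge\tfrac1{2c}>b>D-\tfrac12>2c-2\ge\tfrac5{12}, \]
which is false. If $m=5$, there are three pairs and two machines with three or more jobs. Each of the latter has load at least $b+2y>D-\frac12+2y$. The total size, including $y$, then exceeds $5D+5y-1=5c-1=5$, which is impossible.
\end{proof}

\subsection{Many machines: the large case}

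In the rest of this section we analyze \many{}, scaled so that $T=42$ and $cT=52$. By \gs{vol} we have $10<y\le14$. A job larger than $14$ that is not a top was placed in Step~(2). The following fact is immediate from the rule of that step.

\begin{observation}\label{obs:skip}
Suppose that $x$ is placed in Step~(2), with parameter $\kappa$, on a machine with top $a$. If a machine has top $u>a$ and second job smaller than $x$, then $u>\kappa x\ge\frac{31}{21}x$.
\end{observation}

\begin{lemma}\label{lem:pairs}
Every pair has top larger than $\max(21,42-2y)$.
\end{lemma}
\begin{proof}
Otherwise let $x$ be the smallest second job among the pairs that violate the statement. Then $x>\min(31-y,10+y)\ge17$. Put $\theta=\min(x,21)$. All tops are at least $\theta$. A pair with second job smaller than $\theta$ has top larger than $\max(21,42-2y)$, by the choice of $x$. By Observation~\ref{obs:skip} this top also exceeds $\frac{31}{21}\theta$, which is more than $42-\theta$ because $\theta>17$. So \gs{theta} holds, a contradiction.
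\end{proof}

If $y>10.5$, Lemma~\ref{lem:pairs} puts us in \gs{half}. This disposes of the large case.

\subsection{The standard case}

Now let $y=10+\delta$ with $0<\delta\le\frac12$. Then $D=42-\delta$, and by Lemma~\ref{lem:pairs} every pair has a huge top. Put
\[ h=\frac{42-y}2=16-\frac\delta2. \]
Since all machines are blocked, a pair that straddles $s$ has its second job in $(s-\delta,s]$.

We need a threshold near $T/3=14$ that no pair straddles. Let $\sigma$ be the maximum of $14$ and of the numbers $42-A$ over all pairs $(A,x)$ with $x\le14$. Then $14\le\sigma<14+\delta$.

\begin{observation}\label{obs:sigma}
No pair straddles $\sigma$. If $\sigma>14$, then $L(p)>37.8$ for every job $p$ of Step~(3).
\end{observation}
\begin{proof}
By the definition of $\sigma$, a pair that straddles it has second job in $(14,\sigma]$. So we may assume that $\sigma=42-A>14$ for a pair $(A,x)$ with $x\le14$. Then $27.5<A<28$ and $x>13.5$.

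Suppose that $(A',x')$ straddles $\sigma$. Then $A'<A$ and $x\le14<x'<14.5$. Let $\kappa$ be the parameter used for $x'$. Observation~\ref{obs:skip} gives $\kappa x'<A<2x'$, so $\kappa\le\frac95$. But then $A'+x'\le\frac{14}5x'<40.6<D$, a contradiction.

For the second statement, if $x$ was placed in Step~(3), use Lemma~\ref{lem:steps}(b). Otherwise $x$ was placed with $\kappa=2$, because $A>\frac95x$. All singles then had load more than $\frac95x$, and Lemma~\ref{lem:steps}(a) gives $L(x)>\frac{14}5x>37.8$.
\end{proof}

Call a triple \emph{critical} if its top is at most $h$ and its second job is at most $\sigma$.

\begin{lemma}
There is a critical triple.
\end{lemma}
\begin{proof}
Suppose that there is none. If every triple has top larger than $h$ and no pair straddles $h$, then \gs{theta} holds for $\theta$ slightly larger than $h$. Two cases remain.

First, suppose that some triple has top $a\le h$. Its second job exceeds $\sigma\ge14$. Any triple with second job at most $\sigma$ has top larger than $h\ge a$. By Observation~\ref{obs:skip}, that top exceeds $\frac{31}{21}\cdot14>20$. All second jobs are at most $a<16$, so no pair straddles $20$. Thus \gs{second} holds with $\tau=20$.

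Second, suppose that a pair $(A,x)$ straddles $h$. Then $\sigma<15.25<x<16$ and $A>25>\frac{31}{21}x$. So $x$ was placed with $\kappa\ge\frac95$, at a moment when all singles had load more than $\frac{31}{21}x>22$. Hence every triple with second job at most $\sigma$ has a huge top. No pair straddles $42-2y\ge21$, since all pairs have top larger than $21$. Thus \gs{second} holds with $\tau=42-2y$.
\end{proof}

Fix a critical triple $(a,b,z)$ with the smallest possible second job $b$. All second jobs are at most $a\le h$, and all tops are at least $b$.

Consider the jobs that were put on a machine of load at most $h+\sigma$ and raised its load above $D$. The job $z$ is one of them. Let $\zeta$ be the last one, and put $\Lambda=L(\zeta)$. Both $z$ and $\zeta$ belong to Step~(3), and
\begin{equation}\label{eq:zeta}
b\ge z\ge\zeta>26-\tfrac\delta2-\sigma>12-\tfrac{3\delta}2\ge11.25,\qquad \Lambda\ge3z\ge3\zeta.
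\end{equation}
Since $a<16<2b$, the job $b$ was placed in Step~(2).

\begin{observation}\label{obs:nostraddle}
No pair straddles a number $s\ge h$.
\end{observation}
\begin{proof}
Such a pair $(A,x)$ has $b<15.25<x<16$. When $x$ arrived, the machine with top $a$ was a single, and $a\le\frac{31}{21}x$. So $x$ was placed with $\kappa=\frac{31}{21}$, and $A+x\le\frac{52}{21}x<40<D$, a contradiction.
\end{proof}

Call a machine \emph{high} if $\zeta$ did not fit on it. When $\zeta$ arrived, a high machine had load more than
\[ c\Lambda-\zeta\ge\tfrac{19}7\zeta. \]

\begin{observation}\label{obs:low}
A machine that is not high and does not receive $\zeta$ receives at least two jobs after $\zeta$.
\end{observation}
\begin{proof}
The job $\zeta$ went to the most loaded machine on which it fit. So this machine had load at most $h+\sigma<D$. It is blocked in the end, but by the choice of $\zeta$ its next job does not block it.
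\end{proof}

The remaining danger is a high machine that $\zeta$ passed over only because the optimum was still small. The following claim rules this out.

\begin{claim}\label{clm}
$c\Lambda\ge h+42-\zeta$.
\end{claim}

We first use the claim to finish the analysis.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We verify \gs{third} for $\zeta$ and $U=\max(h,42-2\zeta)$. By~\eqref{eq:zeta}, $\zeta+3y>42$, and $\zeta\le14$ since $\zeta$ belongs to Step~(3). The machine that receives $\zeta$ is blocked by it, so it receives no job smaller than $\zeta$.

Take a triple whose third job is smaller than $\zeta$. If it was a single when $\zeta$ arrived, its top exceeds $2\zeta>22$ and is huge. Otherwise it had two jobs, both at least $\zeta$, and it is high by Observation~\ref{obs:low}. These two jobs have total size more than $h+U$. Indeed, if $U=42-2\zeta$, this is Claim~\ref{clm}; otherwise $\zeta>13$ and $\frac{19}7\zeta>2h$. The second job is at most $h$, so the top exceeds $U$. This proves (i).

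A pair whose second job is smaller than $\zeta$ is high by Observation~\ref{obs:low}. By Claim~\ref{clm}, its top exceeds $h+42-2\zeta>42-\zeta$. Together with Observation~\ref{obs:nostraddle}, this proves (ii). So \gs{third} holds, a contradiction.
\end{proof}

\subsection{Proof of Claim~\ref{clm}}

Suppose that $c\Lambda<h+42-\zeta$. We use the optimal schedule of the jobs up to $\zeta$ to show that the final loads are too large in total.

By~\eqref{eq:zeta}, $c\Lambda<46+\delta\le46.5$, so $\Lambda<37.6$. Observation~\ref{obs:sigma} now gives $\sigma=14$. Hence $\zeta>12-\delta/2$ and $c\Lambda<46$. We also have $b+z>D-h=26-\delta/2$ and $z\le\Lambda/3$. Consequently
\begin{equation}\label{eq:num}
\zeta>11.75,\qquad \Lambda<37.2,\qquad b+z>25.75,\qquad z<12.4,\qquad 13.35<b\le14.
\end{equation}

Give new weights $\omega$ to the jobs up to and including $\zeta$: weight $1/4$ below $b$, weight $1/2$ on $[b,\Lambda-\zeta]$, and weight $1$ above $\Lambda-\zeta$. Consider a schedule of these jobs with makespan $\Lambda$. A job larger than $\Lambda-\zeta$ is alone, and no machine has four jobs. Three jobs on one machine include at most one of size at least $b$, since $2b+\zeta>38>\Lambda$. So the total weight is at most $m$.

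For a machine $M$ of the algorithm, let $\omega(M)$ be its weight just after $\zeta$ is placed, and let $\ell(M)$ be its final load.

\begin{lemma}\label{lem:charge}
Every machine $M$ satisfies $\ell(M)\ge42+4\delta\,(1-\omega(M))$.
\end{lemma}
\begin{proof}
If $\omega(M)\ge5/4$, the inequality follows from $\ell(M)>42-\delta$. If $M$ is high but not yet blocked just after $\zeta$ is placed, it receives another job, and so
\begin{equation}\label{eq:high}
\ell(M)>\tfrac{19}7\bigl(12-\tfrac\delta2\bigr)+10+\delta>42.
\end{equation}
Every top weighs at least $1/2$. We distinguish cases by the number of jobs on $M$ just after $\zeta$ is placed.

\para{Case 1: one job.} The top is larger than $2\zeta$ and at most $\Lambda<D$. If $M$ is high, the top exceeds $\Lambda-\zeta$, so $\omega(M)=1$ and~\eqref{eq:high} suffices. Otherwise Observation~\ref{obs:low} gives $\ell(M)>2\zeta+2y>42+2\delta$, which suffices because $\omega(M)\ge1/2$.

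\para{Case 2: two jobs $u\ge x$.} If $M$ is already blocked, then $u>D-h\ge25.75>\Lambda-\zeta$, and $\omega(M)\ge5/4$. So assume that it is not; in particular, it did not receive $\zeta$. As $\omega(M)\ge3/4$, it is enough to show $\ell(M)\ge42+\delta$.

If $M$ is not high, then $\ell(M)\ge b+\zeta+2y>45$. If $M$ is high and $x\ge b$, then $\omega(M)\ge1$, and~\eqref{eq:high} suffices instead. Finally let $M$ be high with $x<b$. Then $u>\frac{19}7\zeta-14>16>a$, so $u>\frac{31}{21}b$ by Observation~\ref{obs:skip}. If $x\ge z$, then by~\eqref{eq:num}
\[ \ell(M)>\tfrac{10}{21}b+(b+z)+y>6.35+25.75+10+\delta>42+\delta. \]
If $x<z$, then $x$ was placed in Step~(3). So $u>2x$, and $\ell(M)>3\zeta+y>45$.

\para{Case 3: three or more jobs.} Here $\omega(M)\ge1$, and $\omega(M)\ge5/4$ if the second job is at least $b$. So assume that the second job is smaller than $b$; we need $\ell(M)\ge42$. If $M$ ends with four or more jobs, then $\ell(M)\ge3\zeta+y>45$. Otherwise $M$ is a triple, and by the choice of $b$ it is not critical. Its top therefore exceeds $h\ge a$. By Observation~\ref{obs:skip}, $\ell(M)>\frac{31}{21}b+2\zeta>43$.
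\end{proof}

Summing Lemma~\ref{lem:charge} over all machines and using $\sum_M\omega(M)\le m$, we obtain $\sum_M\ell(M)\ge42m$. But $\sum_M\ell(M)+y\le42m$, since the optimum is $42$. This contradiction proves Claim~\ref{clm} and completes the proof of Theorem~\ref{thm:many}.

\section{Lower bound}\label{sec:lb}

\subsection{Lower bound technique}

We view the problem as a game in which an adversary presents jobs and may stop at any time. As in the bounds of~\cite{ssw}, the threat of stopping dictates the early moves of the algorithm. Our adversary forces two full layers of jobs in this way. It then sends jobs of size one quarter of the final optimum, whereas the bounds for two and three machines end with jobs of size one third.

\begin{lemma}\label{lem:lb}
Let $a\ge b\ge y>0$. Consider the input consisting of $m$ jobs of size $a$, then $m$ jobs with sizes in $[b,a]$ in non-increasing order, then $m+1$ jobs of size $y$. If it has a schedule of makespan $T$, then
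\[ R_m\ge\min\Bigl\{\frac{a+2b}{2a},\ \frac{a+b+2y}{T}\Bigr\}. \]
\end{lemma}
\begin{proof}
If two of the first $m$ jobs share a machine, the adversary stops with ratio at least $2$, which exceeds $(a+2b)/(2a)$. So every machine has a job of size $a$.

After $2m$ jobs the optimum is at most $2a$. If some machine now has three or more jobs, its load is at least $a+2b$, and the adversary stops.

Otherwise every machine has exactly two jobs and load at least $a+b$. Some machine receives two of the last $m+1$ jobs and ends with load at least $a+b+2y$.
\end{proof}

\subsection{Results}

\begin{theorem}\label{thm:lb}
We have $R_4\ge19/16$, $R_5\ge19/16$, and $R_m\ge29/24$ for every $m\ge6$.
\end{theorem}
\begin{proof}
For $m\in\{4,5\}$, take $m$ jobs of size $6$, then $m$ jobs of size $5$, then $m+1$ jobs of size $4$. Schedules of makespan $16$ are
\begin{align*}
m=4:&\quad (6,6,4),\ (6,5,5),\ (6,5,5),\ (4,4,4,4);\\
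m=5:&\quad (6,6,4),\ (6,6,4),\ (6,5,5),\ (5,5,5),\ (4,4,4,4).
\end{align*}
Lemma~\ref{lem:lb} gives $R_m\ge\min\{16/12,\,19/16\}=19/16$.

For $m\ge6$, take $2m-6\ge m$ jobs of size $9$, then six jobs of size $8$, then $m+1$ jobs of size $6$. A schedule of makespan $24$ has $m-3$ machines $(9,9,6)$, two machines $(8,8,8)$, and one machine $(6,6,6,6)$. Lemma~\ref{lem:lb} gives $R_m\ge\min\{25/18,\,29/24\}=29/24$.
\end{proof}

The ratio in Theorem~\ref{thm:few} equals $19/16$ for $m=4$ and $29/24$ for $m=6$. Together with Theorem~\ref{thm:lb}, this gives
\[ R_4=\frac{19}{16}\qquad\text{and}\qquad R_6=\frac{29}{24}. \]

\end{document}
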